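\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\operatorname{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\sR}{\mathsf R}
\newcommand{\nis}{\mathrm{ni}}
\newcommand{\sing}{\mathrm{sing}}
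\newcommand{\cw}{\curlywedge}

\title[Quantitative Oppenheim in signature $(2,2)$]
{Quantitative Oppenheim in signature $(2,2)$\\ via dilation of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Eskin--Margulis--Mozes theorem on quadratic
forms of signature $(2,2)$, in the determinant formulation of Kim and Oh.
The cusp is controlled by a tail estimate for the ordinary height, obtained
by dilating rectangles and by a gap principle for nearly isotropic planes.
\end{abstract}

\maketitle

\section{Introduction}

By Margulis's solution of the Oppenheim conjecture \cite{Mar}, a
nondegenerate indefinite quadratic form $Q$ in $n\ge3$ variables takes a
dense set of values on $\Z^n$, unless it is a multiple of a rational form.
The quantitative problem is to count the integer vectors $v$ of norm less
than $T$ with $a<Q(v)<b$. Dani and Margulis \cite{DM} obtained the expected
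lower bound. Eskin, Margulis and Mozes \cite{EMM98} obtained the matching
upper bound outside the signatures $(2,1)$ and $(2,2)$, where it can fail.
Under Diophantine conditions, these two cases were settled by Kim
\cite{Kim} and by Eskin--Margulis--Mozes \cite{EMM05}, respectively.

Kim and Oh \cite{KO} recently found a second proof in signature $(2,2)$.
It is phrased in terms of determinants of $2\times2$ matrices, and extends
to larger matrices \cite{KO2}. The aim of this paper is to prove the main
theorem of \cite{KO} by a much shorter argument.

Let $\nu$ be a norm on $\M_2(\R)$ that is invariant under multiplication by
$\SO(2)$ on either side. For a lattice $\Lambda<\M_2(\R)$, put
$$
N_\Lambda(a,b;T)=\#\{v\in\Lambda:\nu(v)<T,\ a<\det v<b\},
$$
and let $N^\times_\Lambda(a,b;T)$ count those among these vectors that have
$\det v\ne0$. Volumes and covolumes refer to the Euclidean structure in
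which the elementary matrices $E_{ij}$ are orthonormal.

\subsection*{Main theorem}

The lattice $\Lambda$ is \emph{determinant-rational} if
$\det(\Lambda)\subset\lambda\Q$ for some real $\lambda\ne0$. Choose a
$\Z$-basis $\mathcal B=(v_1,\dots,v_4)$ of $\Lambda$ and put
$Q_\Lambda(x)=\det(\sum x_iv_i)$. A rational quadratic form $P$ in four
variables is \emph{split} if it is $\Q$-equivalent to $x_1x_4-x_2x_3$. Its
height $\hgt(P)$ is the Euclidean norm of the primitive integral multiple
of its coefficient vector. We say that $\Lambda$ is \emph{Diophantine} if
there are $\eta>0$ and $M>1$ such that every rational split form $P$
satisfies
\begin{equation}\label{eq:dio}
\dist([Q_\Lambda],[P]):=\min_\pm
\left\|\frac{Q_\Lambda}{\|Q_\Lambda\|}\pm\frac{P}{\|P\|}\right\|
\ge\eta\hgt(P)^{-M}.
\end{equation}
A \emph{plane} is a two-dimensional subspace. A plane in $\M_2(\R)$ is
\emph{isotropic} if $\det$ vanishes on it. Let $\cI_\Lambda$ be the set of
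isotropic planes spanned by vectors of $\Lambda$.

\begin{theorem}\label{thm:main}
Suppose that the lattice $\Lambda<\M_2(\R)$ is Diophantine and is not
determinant-rational. Then $\#\cI_\Lambda\le4$ and, for all $a<b$, as
$T\to\infty$,
\begin{align}
N_\Lambda^\times(a,b;T)&\sim\frac{C_\nu}{\covol(\Lambda)}(b-a)T^2,
\label{eq:main1}\\
N_\Lambda(a,b;T)&\sim\left(\frac{C_\nu}{\covol(\Lambda)}(b-a)
+c_\Lambda^{\sing}\mathbf 1_{\{0\in(a,b)\}}\right)T^2,
\label{eq:main2}
\end{align}
where
$$
C_\nu=\frac{\pi^2}{\nu(E_{11})^2},\qquad
c_\Lambda^{\sing}=\sum_{V\in\cI_\Lambda}
\frac{\vol_V\{v\in V:\nu(v)<1\}}{\covol_V(\Lambda\cap V)}.
$$
In particular, $c_\Lambda^{\sing}>0$ exactly when $\det$ vanishes on some
rank-two submodule of $\Lambda$. The volume of
$\{v:\nu(v)<T,\ a<\det v<b\}$ is asymptotic to $C_\nu(b-a)T^2$.
\end{theorem}

The proof also works with $\eta\exp(-\hgt(P)^\gamma)$ on the right of
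\eqref{eq:dio}, for any $0<\gamma<1/3$; see Remark~\ref{rem:weak}.

\subsection*{Quadratic forms and earlier proofs}

A form of signature $(2,2)$ can be written as $\det\circ g$ for an
isomorphism $g:\R^4\to\M_2(\R)$. For $\Lambda=g\Z^4$,
Theorem~\ref{thm:main} gives the asymptotic of \cite[Theorem~1.3]{EMM05} for
the balls of the norm $\nu\circ g$.

The difficulty in every proof is to show that, along an expanding orbit,
rational planes rarely have small covolume. In \cite{EMM05}, the set where a
given plane is short is covered by at most four rectangles. For planes that
are not ``quasi-null'', the union of the rectangles is bounded through a
long analysis of their overlaps \cite[Theorem~2.6]{EMM05}, and the
quasi-null planes are counted separately; see also the summary in
\cite[\S\S4--5]{MM}. The proof in \cite{KO} uses two modified heights, a
Margulis inequality valid off an exceptional set, an avoidance estimate
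based on quantitative nondivergence, and an iteration with steps of varying
length.

We keep from \cite{EMM05} the rectangles and the division of the planes into
two classes. The overlap analysis is replaced by a single step: we dilate
all rectangles by the same factor and view them at an earlier time
(Proposition~\ref{prop:far}). The nearly isotropic planes are counted by
showing that no three of them come close together
(Proposition~\ref{prop:near}). To our knowledge, these two arguments are
new. They make all four of the above ingredients of \cite{KO} unnecessary.
The idea of recovering a split form from nearly isotropic planes is from
\cite[\S10]{EMM05} and \cite[Lemmas~4.2 and~7.1]{KO}. The remaining steps
are short versions of standard arguments from \cite{EMM98}, and are proved
in full.

\subsection*{Organization of the paper}

Section~\ref{sec:notation} fixes notation, lists the results we quote, and
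states the tail estimate. Section~\ref{sec:moments} proves the classical
subcritical moment bounds. Sections~\ref{sec:far} and~\ref{sec:near} prove
the tail estimate. Section~\ref{sec:siegel} deduces the convergence of
Siegel transforms, and Section~\ref{sec:count} turns this into
Theorem~\ref{thm:main}.

\section{Notation and outline of the proof}\label{sec:notation}

\subsection*{Notation}

Let $X$ be the space of unimodular lattices in $\M_2(\R)$, with invariant
probability measure $m_X$. The substitution
$(\Lambda,a,b,T)\mapsto(c\Lambda,c^2a,c^2b,cT)$ preserves the hypotheses and
both sides of \eqref{eq:main1} and \eqref{eq:main2}, so we assume that
$\Lambda\in X$. Implied constants may depend on $\Lambda$, $\mathcal B$,
$\eta$ and $M$. We write $\|\cdot\|$ for Euclidean norms and $|\cdot|$ for
Lebesgue measure on $\R$ or $\R^2$. Put $B=[-1,1]^2$. For an interval or
rectangle $\sR$, let $\lambda\sR$ be its concentric dilate by $\lambda$.

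The group $H=\SL_2(\R)\times\SL_2(\R)$ acts on $\M_2(\R)$ by
$v\mapsto g_1vg_2^\intercal$. Let $K=\SO(2)\times\SO(2)$, with Haar
probability measure $dk$, and let $k_\theta$ be the rotation through
$\theta$. For $T\ge1$ and $z=(x,y)\in\R^2$, put
$$
g_{T,x}=\begin{pmatrix}T^{-1/2}&0\\0&T^{1/2}\end{pmatrix}
\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
h_{T,z}=(g_{T,x},g_{T,y}),\qquad a_T=h_{T,0}.
$$
Then
\begin{equation}\label{eq:comp}
g_{S,x'}\,g_{T,x}=g_{ST,\,x+x'/T}.
\end{equation}
In the basis $(e_1,e_2,e_3,e_4)=(E_{11},E_{12},E_{21},E_{22})$, the element
$a_T$ acts as $\diag(T^{-1},1,1,T)$. Hence
\begin{equation}\label{eq:lower}
\|h_{T,z}w\|\gg T^{-1}\|w\|\qquad(w\in\wedge^i\M_2(\R),\ z\in2B).
\end{equation}

A subspace $V$ is \emph{rational} for $\Delta\in X$ if it is spanned by
vectors of $\Delta$. Its \emph{Pl\"ucker vector} $w_V$ is then the wedge of
a $\Z$-basis of $V\cap\Delta$, with a fixed choice of sign. We set
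$\|w_V\|=1$ for $V=0$. Define
$$
\alpha_i(\Delta)=\max_{V\text{ rational},\ \dim V=i}\|w_V\|^{-1},
\qquad\beta=\max\{1,\alpha_1,\alpha_3\}.
$$

\subsection*{Planes as pairs of polynomials}

Put $E=\wedge^2\M_2(\R)$ and $e_{ij}=e_i\wedge e_j$. To
$w=\sum_{i<j}w_{ij}e_{ij}$ attach the polynomials
$$
p(s)=w_{12}s^2+(w_{14}-w_{23})s+w_{34},\qquad
q(s)=w_{13}s^2+(w_{14}+w_{23})s+w_{24}.
$$
The space $E$ is the orthogonal sum of $\cM_c=\{q=0\}$ and $\cM_r=\{p=0\}$.
We identify $p$ and $q$ with the components of $w$ in $\cM_c$ and $\cM_r$,
and write $w=p+q$.

If $w=v\wedge v'$, then $p(s)$ is the determinant with rows $(s,1)v$ and
$(s,1)v'$, and $q$ is obtained in the same way from the transposes. Thus the
first factor of $H$ acts only on $p$, and the second only on $q$. Since
$(s,1)g_{T,x}=T^{1/2}(x+s/T,1)$, we have
\begin{gather}
h_{T,z}w=g_{T,x}p+g_{T,y}q,\qquad (g_{T,x}p)(s)=T\,p(x+s/T),
\label{eq:zoom}\\
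\|g_{T,x}p\|\asymp T|p(x)|+|p'(x)|+T^{-1}|p''|,\label{eq:norm}
\end{gather}
and likewise for $q$. Transposing the lattice interchanges $(p,x)$ with
$(q,y)$ and does not change $Q_\Lambda$.

The isotropic planes form the two rulings of the quadric $\{\det=0\}$, which
are the $H$-orbits of the planes represented by $e_{12}$ and $e_{13}$. On
$\cM_c$, the Pl\"ucker form $w\mapsto w\wedge w$ is a nonzero multiple of
the discriminant of $p$. It is therefore nondegenerate there, and its zeros
are the multiples of the vectors in $He_{12}$. The same holds for $\cM_r$
and $e_{13}$. Consequently,
\begin{equation}\label{eq:iso}
\text{a plane is isotropic if and only if it has $p=0$ or $q=0$.}
\end{equation}

\subsection*{Quoted results}

We use the following four facts. The first three are also used in
\cite{KO}.

\smallskip
\noindent\textbf{(A) Equidistribution} (Ratner \cite{Rat}, Shah \cite{Shah};
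see also \cite[\S4]{EMM98}). If $\Lambda\in X$ is not determinant-rational,
then every bounded continuous function $F$ on $X$ satisfies
$$
\lim_{T\to\infty}\int_KF(a_Tk\Lambda)\,dk=\int_XF\,dm_X.
$$
Indeed, $\mathfrak{so}(2,2)$ is maximal in $\mathfrak{sl}_4(\R)$, so by
Ratner's theorem $H\Lambda$ is dense or is closed of finite volume. In the
second case, Borel density makes $Q_\Lambda$ a multiple of a rational form.
For a dense orbit, Shah's theorem gives the limit for $F\in C_c(X)$. It
extends to bounded continuous $F$ because $m_X$ is a probability measure.

\smallskip
\noindent\textbf{(B) Siegel's formula} \cite{Sie}. For
$f\in C_c(\M_2(\R))$, the continuous function
$\widehat f(\Delta)=\sum_{0\ne v\in\Delta}f(v)$ satisfies
$\int_X\widehat f\,dm_X=\int f$.

\smallskip
\noindent\textbf{(C) The covolume inequality} \cite[Lemma~5.6]{EMM98}. Any
two rational subspaces satisfy
$\|w_{V\cap W}\|\|w_{V+W}\|\le\|w_V\|\|w_W\|$. In particular, if $V\ne W$
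both have dimension $i$, then
\begin{equation}\label{eq:two}
\|w_V\|\|w_W\|\ge
\begin{cases}\alpha_2(\Delta)^{-1},&i=1,3,\\
\beta(\Delta)^{-2},&i=2.\end{cases}
\end{equation}

\smallskip
\noindent\textbf{(D) The strong maximal theorem} \cite{JMZ}. Let
$Y\subset\R^2$ be measurable. A countable union of axis-parallel rectangles
$\sR$ with $|\sR\cap Y|\ge|\sR|/2$ has measure $O(|Y|)$, with an absolute
constant. This follows by applying the $L^2$ Hardy--Littlewood maximal
inequality to $\mathbf 1_Y$ once in each variable.

\subsection*{Outline of the proof}

The main step is the following bound.

\begin{theorem}[Tail estimate]\label{thm:tail}
Let $\Lambda\in X$ satisfy \eqref{eq:dio}, and put $\tau=1/(3M+5)$. For all
$T\ge1$ and $0<\delta\le1$,
$$
|\{z\in B:\alpha_2(h_{T,z}\Lambda)\ge\delta^{-1}\}|
\ll\delta^{1+\tau}+(\delta/T)^{1/2}.
$$
\end{theorem}

The set in question is the union, over all rational planes $V$ of
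$\Lambda$, of
$$
D_V=\{z\in B:\|h_{T,z}w_V\|\le\delta\}.
$$
Write $w_V=p+q$, and call $V$ \emph{nearly isotropic} (at time $T$) if
$\min\{\|p\|,\|q\|\}\le1/T$.

If $V$ is not nearly isotropic, $D_V$ is covered by rectangles that are
short in both directions. Dilating one by $\lambda$ multiplies its area by
$\lambda^2$. On the dilate, the covolume of $V$ at the earlier time
$T/\lambda$ is only $O(\lambda\delta)$. This gain of a factor $\lambda$
turns a moment of order less than $1$ into a tail of order greater than $1$.

If $V$ is nearly isotropic, a rectangle may stretch across $B$, leaving no
room to dilate. We count these planes using \eqref{eq:dio}. The resulting
term $(\delta/T)^{1/2}$ obstructs uniform integrability only when
$\delta\asymp1/T$. In that range only boundedly many planes occur, and they
can be treated one at a time.

\section{Subcritical moment bounds}\label{sec:moments}

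This section is a special case of \cite[\S5]{EMM98}, written for
horospherical averages. It applies to every $\Lambda\in X$.

A polynomial $p\ne0$ of degree at most $d\in\{1,2\}$ satisfies
\begin{equation}\label{eq:sub}
|\{x\in[-2,2]:|p(x)|\le\varepsilon\}|\ll(\varepsilon/\|p\|)^{1/d}.
\end{equation}
Indeed, if this set has measure $m>0$, it contains $d+1$ points at mutual
distances $\gg m$, and Lagrange interpolation gives
$\|p\|\ll\varepsilon m^{-d}$. It follows that
\begin{equation}\label{eq:neg}
\int_{-2}^2|p(x)|^{-s}\,dx\ll_s\|p\|^{-s}\qquad(0<s<1/d).
\end{equation}

\begin{lem}[Subcritical moments]\label{lem:moments}
The function $F=1+\alpha_1^{3/2}+\alpha_2^{5/6}+\alpha_3^{3/2}$ satisfies
$$
\sup_{T\ge1}\int_{2B}F(h_{T,z}\Lambda)\,dz<\infty.
$$
\end{lem}

\begin{proof}
Put $s_1=s_3=3/2$ and $s_2=5/6$, and let $\mathbb E_z$ denote the average
over $z\in2B$. We first find $S>1$ such that
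\begin{equation}\label{eq:local}
\mathbb E_z\|h_{S,z}w\|^{-s_i}\le\tfrac1{16}\|w\|^{-s_i}
\qquad(0\ne w\in\wedge^i\M_2(\R),\ 1\le i\le3).
\end{equation}
Let $\|w\|=1$. For $i=1$, put $f(z)=(x,1)w(y,1)^\intercal$, so that $Sf(z)$
is the last entry of $h_{S,z}w$. For $i=2$, let $f(z)$ be $p(x)$ if
$\|p\|\ge\|q\|$, and $q(y)$ otherwise. By \eqref{eq:lower} and
\eqref{eq:norm},
$$
\|h_{S,z}w\|\gg\max\{S|f(z)|,S^{-1}\}\ge S^{1/9}|f(z)|^{5/9}.
$$
Since $5s_1/9<1$ and $5s_2/9<1/2$, we get $\mathbb E_z|f|^{-5s_i/9}\ll1$
from \eqref{eq:neg}; for $i=1$ it is applied with $d=1$ in each variable in
turn. So the left side of \eqref{eq:local} is $O(S^{-s_i/9})$. This also
holds for $i=3$, because $\wedge^3\M_2(\R)\simeq\M_2(\R)$ as $H$-modules.
Thus any large $S$ will do, and we fix one.

Given $\Delta\in X$, choose a subspace attaining $\alpha_i(\Delta)$. By
\eqref{eq:two}, every other rational subspace $W$ of dimension $i$ has
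$$
\|w_W\|^{-s_i}\le\max\{\alpha_2(\Delta)^{3/4},\beta(\Delta)^{5/6}\}
\le F(\Delta)^{9/10}.
$$
Apply \eqref{eq:local} to the chosen subspaces and \eqref{eq:lower} to the
others. For constants $C,C'$ independent of $\Delta$, this gives
$$
\mathbb E_zF(h_{S,z}\Delta)\le\tfrac1{16}F(\Delta)+CF(\Delta)^{9/10}
\le\tfrac18F(\Delta)+C'.
$$
Put $\Phi(T)=\mathbb E_zF(h_{T,z}\Lambda)$. If $z,z'$ are independent and
uniform in $2B$, the density of $z+z'/T$ on $2B$ is at least a quarter of
the uniform density. Hence \eqref{eq:comp} gives
$$
\Phi(ST)\le4\,\mathbb E_z\mathbb E_{z'}F(h_{S,z'}h_{T,z}\Lambda)
\le\tfrac12\Phi(T)+4C'.
$$
As $\Phi$ is bounded on $[1,S]$, it is bounded on $[1,\infty)$.
\end{proof}

\section{Dilation of rectangles}\label{sec:far}

We now treat the planes that are not nearly isotropic. The next bound plays
the role of \cite[Theorem~2.6]{EMM05}. The use of (D) to discard rectangles
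that lie half inside a small set is a familiar device in harmonic analysis;
compare \cite{CF}.

\begin{prop}[Planes far from isotropic]\label{prop:far}
Let $\Lambda\in X$, $T\ge1$ and $0<\delta\le1$. The union of the sets $D_V$,
over the rational planes $V$ that are not nearly isotropic, has measure
$O(\delta^{9/8})$.
\end{prop}

\begin{proof}
We may assume that $\delta$ is small and that the union is nonempty. Put
$\lambda=\delta^{-1/4}$.

Let $w_V=p+q$ with $\|p\|,\|q\|>1/T$. The set
$\{x\in[-1,1]:|p(x)|\le2\delta/T\}$ has at most two components, each of
length $O(\delta^{1/2})$ by \eqref{eq:sub}. If $(x,y)\in D_V$, then
\eqref{eq:zoom} gives $|p(x+s/T)|\le2\delta/T$ for $|s|\le1$, so $x$ lies in
a component of length at least $1/T$. The same applies to $q$ and $y$. Thus
$D_V$ is covered by at most four rectangles $\sR=I\times J\subset B$ with
$$
\frac1T\le|I|,|J|\le\frac1\lambda,\qquad
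\sup_I|p|\le\frac{2\delta}T,\qquad\sup_J|q|\le\frac{2\delta}T.
$$
In particular, $T/\lambda\ge1$ and $\lambda\sR\subset2B$.

Interpolating at the endpoints and midpoint of $I$ gives
$|p|\ll\lambda^2\delta/T$ on $3\lambda I$. For $x\in\lambda I$ and
$|s|\le1$, the point $x+\lambda s/T$ lies in $3\lambda I$, and so
$$
|(g_{T/\lambda,x}p)(s)|=\frac T\lambda\,|p(x+\lambda s/T)|\ll\lambda\delta.
$$
The same holds for $q$. Hence, for an absolute constant $C$,
\begin{equation}\label{eq:dilate}
\|h_{T/\lambda,z}w_V\|<\rho:=C\lambda\delta=C\delta^{3/4}
\qquad(z\in\lambda\sR).
\end{equation}

Consider the sets
\begin{align*}
U&=\{z\in2B:\alpha_2(h_{T/\lambda,z}\Lambda)>1/\rho\},\\
Y&=\{z\in2B:\beta(h_{T/\lambda,z}\Lambda)>1/\rho\}.
\end{align*}
Lemma~\ref{lem:moments} gives $|U|\ll\rho^{5/6}\ll\delta^{5/8}$ and
$|Y|\ll\rho^{3/2}\ll\delta^{9/8}$. By \eqref{eq:dilate}, every dilate
$\lambda\sR$ lies in $U$. By \eqref{eq:dilate} and \eqref{eq:two}, dilates
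belonging to different planes can meet only inside $Y$. So a point outside
$Y$ lies in at most four dilates.

By (D), the rectangles with $|\lambda\sR\cap Y|\ge|\lambda\sR|/2$ cover a
set of measure $O(|Y|)=O(\delta^{9/8})$. The other rectangles satisfy
$$
\sum|\sR|=\lambda^{-2}\sum|\lambda\sR|
\le2\lambda^{-2}\sum|\lambda\sR\smallsetminus Y|
\le8\lambda^{-2}|U|\ll\delta^{9/8}.
$$
This proves the proposition.
\end{proof}

\section{The Diophantine condition and nearly isotropic planes}
\label{sec:near}

We show that three nearly isotropic planes lying close together produce a
good split approximation to $Q_\Lambda$. The form is the one given by the
cofactor construction of \cite[Lemma~7.1]{KO}. What matters here is that the
bounds do not depend on the scale $S$, although the planes may have covolume
as large as $SL$.

\begin{lem}[Three planes]\label{lem:three}
There is $c>0$, depending only on $\Lambda$, with the following property.
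Let $S,L\ge1$, $|x|\le1$ and $0\le\varepsilon\le cL^{-2}$. Suppose that
three distinct rational planes have Pl\"ucker vectors $w_i=p_i+q_i$ with
$$
\|g_{S,x}p_i\|\le L,\qquad\|q_i\|\le\varepsilon/S\qquad(i=1,2,3).
$$
Then some rational split form $P$ satisfies $\hgt(P)\ll L^3$ and
$\dist([Q_\Lambda],[P])\ll L^2\varepsilon$.
\end{lem}

\begin{proof}
We write $\cw$ for the product in the exterior algebra of $E$, to
distinguish it from $\wedge$.

\smallskip
\noindent\textbf{Step 1: the form.}
Identify $\wedge^4\M_2(\R)$ and its dual with $\R$ using the basis $(e_i)$.
For arbitrary $w_1,w_2,w_3\in E$, define $2$-forms
$\omega_i(v,v')=w_i\wedge v\wedge v'$ and a quadratic form
$$
P(v)=\omega_1\wedge\iota_v\omega_2\wedge\iota_v\omega_3
\qquad(v\in\M_2(\R)),
$$
where $\iota_v$ is contraction with $v$. This expression is antisymmetric in
$w_2,w_3$. Applying $\iota_v$ to the $5$-form
$\omega_1\wedge\omega_2\wedge\iota_v\omega_3=0$ shows that it is
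antisymmetric in $w_1,w_2$. So $P$ is a linear function of
$w_1\cw w_2\cw w_3$. For the basis $(e_{14}-e_{23},e_{34},e_{12})$ of
$\cM_c$, the $2$-forms are
$$
dx_2\wedge dx_3-dx_1\wedge dx_4,\qquad dx_1\wedge dx_2,\qquad
dx_3\wedge dx_4,
$$
and $P=x_1x_4-x_2x_3=\det$.

Now take the $w_i$ of the statement. Since $\Lambda$ is unimodular, $P$ has
integer coefficients in the basis $\mathcal B$. It vanishes on the third
plane, where $\iota_v\omega_3=0$.

\smallskip
\noindent\textbf{Step 2: sizes.}
The eigenvalues of $g_{S,0}$ on $\cM_c$ are $S^{-1},1,S$. Hence
$g_{S,x}^{-1}$ has norm $O(S)$ on both $\cM_c$ and $\wedge^2\cM_c$, and acts
trivially on $\wedge^3\cM_c$. Therefore
$$
\|p_i\|\ll SL,\qquad\|p_i\cw p_j\|\ll SL^2,\qquad
\|p_1\cw p_2\cw p_3\|\le L^3.
$$
Expanding and using $\|q_i\|\le\varepsilon/S$, we obtain
\begin{align}
w_1\cw w_2&=p_1\cw p_2+O(L\varepsilon),\label{eq:w2}\\
w_1\cw w_2\cw w_3&=p_1\cw p_2\cw p_3+O(L^2\varepsilon).\label{eq:w3}
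\end{align}

\smallskip
\noindent\textbf{Step 3: independence.}
Consider the unit vectors of $\wedge^2E$ that represent two-dimensional
subspaces on which the Pl\"ucker form vanishes identically. They form a
compact set. This set is disjoint from $\wedge^2\cM_c$, since the Pl\"ucker
form is nondegenerate on the three-dimensional space $\cM_c$. On the other
hand, $w_1\cw w_2$ is a nonzero vector of a fixed lattice, so by
\eqref{eq:w2} its normalization is within $O(c)$ of $\wedge^2\cM_c$. For
small $c$, the Pl\"ucker form is therefore not identically zero on
$\R w_1+\R w_2$, and its only zeros there are the lines $\R w_1$ and
$\R w_2$. It follows that $w_3\notin\R w_1+\R w_2$.

\smallskip
\noindent\textbf{Step 4: conclusion.}
The left side of \eqref{eq:w3} is thus a nonzero vector of a fixed lattice,
and has norm $\gg1$. For small $c$, Steps 1 and 2 give
$$
P=\kappa\det+O(L^2\varepsilon),\qquad1\ll|\kappa|\ll L^3,
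$$
and $P$ is nondegenerate. A nondegenerate rational form in four variables
that vanishes on a rational plane is split. Writing $P$ in the basis
$\mathcal B$ gives both bounds.
\end{proof}

\begin{cor}[Rational isotropic planes]\label{cor:four}
If $\Lambda$ is not determinant-rational, then $\#\cI_\Lambda\le4$.
\end{cor}

\begin{proof}
Otherwise, by \eqref{eq:iso} and after transposing if necessary, three
rational planes have $q=0$. Lemma~\ref{lem:three}, with $S=1$,
$x=\varepsilon=0$ and $L$ large, makes $Q_\Lambda$ a multiple of a rational
form.
\end{proof}

The next proof is the only place where \eqref{eq:dio} is used.

\begin{prop}[Nearly isotropic planes]\label{prop:near}
In the setting of Theorem~\ref{thm:tail}, the union of the sets $D_V$ over
the nearly isotropic rational planes has measure
$O(\delta^{1+\tau}+(\delta/T)^{1/2})$.
\end{prop}

\begin{proof}
We may assume that $\delta$ is small. Put $L=\delta^{-\tau}$. By symmetry,
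it suffices to treat the planes with $\|q\|\le1/T$ and $D_V\ne\emptyset$.
Discreteness and \eqref{eq:lower} give $1\ll\|w_V\|\ll\delta T$ for these
planes. In particular, $T$ is large and $\|p\|\asymp\|w_V\|$.

Let $A$ be a power of $2$ with $1\ll A\ll\delta T$, and consider those
planes with $A\le\|w_V\|<2A$. On $D_V$ we have $|p(x)|\ll\delta/T$ and
$|p'(x)|\ll\delta$ by \eqref{eq:norm}. So \eqref{eq:sub} gives
$$
|D_V|\ll\bigl(\delta/(TA)\bigr)^{1/2}.
$$

We claim that there are $O(S)$ such planes, where $S=1+A/L\ll\delta T$.
Choose $O(S)$ points $x_0\in[-1,1]$ so that every point of $[-1,1]$ is
within $1/S$ of one of them. For each plane, pick $(x,y)\in D_V$ and assign
the plane to a point $x_0$ with $|x-x_0|\le1/S$. Since
$g_{S,x_0}=g_{1,S(x_0-x)}g_{S,x}$, \eqref{eq:norm} gives
$$
\|g_{S,x_0}p\|\ll\|g_{S,x}p\|\ll\frac{S\delta}T+\delta+\frac AS\ll L,
\qquad\|q\|\le\frac1T\ll\frac\delta S.
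$$
Suppose that three planes are assigned to the same $x_0$. As $L^2\delta$ is
small, Lemma~\ref{lem:three} yields a rational split form $P$ with
\begin{equation}\label{eq:approx}
\hgt(P)\ll L^3,\qquad\dist([Q_\Lambda],[P])\ll L^2\delta.
\end{equation}
Then \eqref{eq:dio} gives $L^{-3M}\ll L^2\delta=L^{-3M-3}$, which is false
for small $\delta$. This proves the claim.

Summing over $A$, the measure of the union is
$$
\ll\sum_{1\ll A\ll\delta T}\Bigl(1+\frac AL\Bigr)
\Bigl(\frac\delta{TA}\Bigr)^{1/2}
\ll\Bigl(\frac\delta T\Bigr)^{1/2}+\frac\delta L,
$$
as required.
\end{proof}

Since $\tau<1/8$, Propositions~\ref{prop:far} and~\ref{prop:near} together
prove Theorem~\ref{thm:tail}.

\section{Uniform integrability and Siegel transforms}\label{sec:siegel}

From now on, $\Lambda\in X$ satisfies the hypotheses of
Theorem~\ref{thm:main}. We use the tail estimate to pass from (A) to lattice
point counts, leaving out the isotropic planes as in \cite{EMM05,KO}.

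For $\Delta\in X$, let $\Delta_{\nis}$ be the set of nonzero vectors of
$\Delta$ that lie in no plane of $\cI_\Delta$. Let $\alpha_{\nis}(\Delta)$
be the maximum of $\|w_V\|^{-1}$ over the rational subspaces
$V\notin\cI_\Delta$ of all dimensions $0,\dots,4$. For every $r>0$,
\begin{equation}\label{eq:lip}
\#\{v\in\Delta_{\nis}:\|v\|\le r\}\ll_r\alpha_{\nis}(\Delta).
\end{equation}
To see this, let $V$ be the span of the vectors of $\Delta$ of norm at most
$r$. If $V\in\cI_\Delta$, the left side is zero. Otherwise, note that
$V\cap\Delta$ has a fundamental domain in $V$ inside the ball of radius
$4r$. Comparing volumes bounds the left side by $O_r(\|w_V\|^{-1})$.

\begin{lem}[Uniform integrability]\label{lem:ui}
With $t_+=\max\{t,0\}$, we have
$$
\lim_{R\to\infty}\limsup_{T\to\infty}
\int_K\bigl(\alpha_{\nis}(a_Tk\Lambda)-R\bigr)_+\,dk=0.
$$
\end{lem}

\begin{proof}
We first prove this for $h_{T,z}$, $z\in B$, in place of $a_Tk$. The
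integral is then $\int_R^\infty m_T(s)\,ds$, where
$m_T(s)=|\{z\in B:\alpha_{\nis}(h_{T,z}\Lambda)>s\}|$. Let $R\ge1$ and
$T\ge R^2$. Since $\alpha_{\nis}\le\max\{\beta,\alpha_2\}$,
Lemma~\ref{lem:moments} and Theorem~\ref{thm:tail} give
\begin{equation}\label{eq:middle}
\int_R^{T/R}m_T(s)\,ds
\ll\int_R^{T/R}\bigl(s^{-1-\tau}+(sT)^{-1/2}\bigr)\,ds
\ll R^{-\tau}+R^{-1/2}.
\end{equation}

Suppose next that $\|h_{T,z}w_V\|<R/T$ for a non-isotropic rational plane
$V$. Then $\|w_V\|\ll R$ by \eqref{eq:lower}, so $V$ lies in a finite set
independent of $T$. Moreover, $|p(x)|,|q(y)|\ll R/T^2$ by \eqref{eq:norm},
and both polynomials are nonzero by \eqref{eq:iso}. By \eqref{eq:sub}, such
$z$ form a set of measure $O_R(T^{-2})$. Adding the set where $\beta>T/R$,
we get $m_T(T/R)\ll_RT^{-3/2}$. Finally,
$\alpha_{\nis}(h_{T,z}\Lambda)\ll T$ by \eqref{eq:lower}. Hence
$\int_{T/R}^\infty m_T(s)\,ds\ll_RT^{-1/2}$, which proves the horospherical
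statement.

To pass to $K$, we change coordinates as in \cite[\S7.2]{Kim}:
$$
k_\theta=\begin{pmatrix}1/\cos\theta&-\sin\theta\\0&\cos\theta\end{pmatrix}
\begin{pmatrix}1&0\\\tan\theta&1\end{pmatrix}.
$$
For $|\theta|,|\varphi|\le\pi/4$, this gives
$a_T(k_\theta,k_\varphi)=h'h_{T,z}$, where
$z=(\tan\theta,\tan\varphi)\in B$ and $h'$ lies in a fixed compact subset of
$H$. The element $h'$ changes $\alpha_{\nis}$ by a bounded factor, and
$d\theta\,d\varphi\le dz$. Sixteen right translates of this patch, by
elements $k'\in K$, cover $K$. It remains to apply the horospherical
statement to the lattices $k'\Lambda$, which have the same determinant form
as $\Lambda$.
\end{proof}

\begin{prop}[Siegel-transform limit]\label{prop:limit}
If $\Omega\subset\M_2(\R)$ is bounded and open, with boundary of volume
zero, then
$$
\lim_{T\to\infty}\int_K\#(\Omega\cap a_Tk\Lambda_{\nis})\,dk=\vol(\Omega).
$$
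\end{prop}

\begin{proof}
Choose $f_\pm\in C_c(\M_2(\R))$ with $0\le f_-\le\mathbf 1_\Omega\le f_+$
and, as in \cite[\S9]{KO}, with $f_-=0$ on $\{\det=0\}$. Their integrals can
be made arbitrarily close to $\vol(\Omega)$. By \eqref{eq:lip}, there is
$C=C(\Omega)>0$ such that, for all $R>0$ and $\Delta\in X$,
$$
\min\{\widehat{f_-}(\Delta),R\}\le\#(\Omega\cap\Delta_{\nis})
\le\min\{\widehat{f_+}(\Delta),CR\}+C(\alpha_{\nis}(\Delta)-R)_+.
$$
Take $\Delta=a_Tk\Lambda$, so that $\Delta_{\nis}=a_Tk\Lambda_{\nis}$, and
integrate over $K$. Let $T\to\infty$ and apply (A) to the two minima, which
are bounded and continuous. Then let $R\to\infty$. By (B) and
Lemma~\ref{lem:ui}, the lower and upper limits lie between $\int f_-$ and
$\int f_+$.
\end{proof}

\section{Counting and conclusion}\label{sec:count}

The passage from $K$-averages to counting follows \cite[\S3]{EMM98}. We use
an explicit test region for which the kernel is asymptotically constant.

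\subsection{From averages to balls}

\begin{lem}[Counting lemma]\label{lem:count}
Let $\mu$ be a locally finite Borel measure on $\M_2(\R)$. Suppose that
$\int_K\mu((a_Tk)^{-1}\Omega)\,dk\to\vol(\Omega)$ for every $\Omega$ as in
Proposition~\ref{prop:limit}. Then, for all $a<b$,
$$
n(T):=\mu\{v:\nu(v)<T,\ a<\det v<b\}\sim C_\nu(b-a)T^2.
$$
\end{lem}

\begin{proof}
After scaling the norm, assume that $\nu(E_{11})=1$. For $0<r<r'$, let
$$
\Omega=\{v:r<v_{11}<r',\ \ |v_{12}|,|v_{21}|<v_{11},\ \ a<\det v<b\}.
$$
In the coordinates $v_{11},v_{12},v_{21},\det v$, volume has density
$1/v_{11}$. Thus $\vol(\Omega)=2(b-a)(r'^2-r^2)$. The function
$\psi_T(v)=\int_K\mathbf 1_\Omega(a_Tkv)\,dk$ is $K$-invariant, and
$\int\psi_T\,d\mu\to\vol(\Omega)$ by hypothesis. Below, $T$ is large and
constants may depend on $r,r',a,b,\nu$.

With $u=kv$, the condition $a_Tkv\in\Omega$ says that $a<\det v<b$ and
\begin{equation}\label{eq:cond}
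rT<u_{11}<r'T,\qquad|u_{12}|,|u_{21}|<u_{11}/T.
\end{equation}
In that case $u_{12},u_{21},u_{22}=O(1)$, so $\nu(v)=u_{11}+O(1)$. Hence,
for a large constant $C$, the function $\psi_T$ vanishes unless
$$
a<\det v<b,\qquad rT-C<\nu(v)<r'T+C.
$$
For such $v$, the singular value decomposition lets us assume that
$v=\diag(\sigma,\sigma')$ with $\sigma'=O(1/T)$ and $\sigma=\nu(v)+O(1/T)$.
For $k=(k_\theta,k_\varphi)$, we then have
$$
u=\sigma\begin{pmatrix}\cos\theta\cos\varphi&\cos\theta\sin\varphi\\
\sin\theta\cos\varphi&\sin\theta\sin\varphi\end{pmatrix}+O(1/T).
$$
For a large constant $C'$, let $K_\pm$ be the set of $k$ with
$$
\cos\theta\cos\varphi>0,\qquad
|\tan\theta|,|\tan\varphi|<T^{-1}\pm C'T^{-2}.
$$
Condition \eqref{eq:cond} implies $k\in K_+$. Conversely, it holds for all
$k\in K_-$ if $rT+C<\nu(v)<r'T-C$. Each of $K_\pm$ consists of two squares
of side $(2+o(1))/T$, and so has Haar measure $(2\pi^{-2}+o(1))T^{-2}$.
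Integrating $\psi_T$ against $\mu$ gives
\begin{align*}
n(r'T-C)-n(rT+2C)&\le\bigl(\pi^2(b-a)(r'^2-r^2)+o(1)\bigr)T^2,\\
n(r'T+C)-n(rT-C)&\ge\bigl(\pi^2(b-a)(r'^2-r^2)+o(1)\bigr)T^2.
\end{align*}
Let the interval $(r,r')$ approach $(1/2,1)$, from outside in the first
inequality and from inside in the second. We get
$n(T)-n(T/2)\sim\frac34\pi^2(b-a)T^2$. Summing over $T,T/2,T/4,\dots$ proves
the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:count} applies to $\mu=\vol$, which is $H$-invariant, and
gives the volume asymptotic. By Proposition~\ref{prop:limit}, it also
applies to counting measure on $\Lambda_{\nis}$. Thus
\begin{equation}\label{eq:ni}
\#\{v\in\Lambda_{\nis}:\nu(v)<T,\ a<\det v<b\}\sim C_\nu(b-a)T^2.
\end{equation}
Taking $(a,b)=(-\varepsilon,\varepsilon)$ and letting $\varepsilon\to0$
shows that only $o(T^2)$ vectors of $\Lambda_{\nis}$ have $\nu(v)<T$ and
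$\det v=0$. Every nonsingular vector of $\Lambda$ belongs to
$\Lambda_{\nis}$, so \eqref{eq:main1} follows.

The nonzero vectors outside $\Lambda_{\nis}$ are those in the planes of
$\cI_\Lambda$, and they are counted only when $0\in(a,b)$. There are at most
four such planes, by Corollary~\ref{cor:four}. Each plane $V$ contains
$$
\frac{\vol_V\{v\in V:\nu(v)<1\}}{\covol_V(\Lambda\cap V)}\,T^2+O(T)
$$
lattice points with $\nu(v)<T$, and two distinct planes share $O(T)$ of
them. Adding these points to \eqref{eq:ni} gives \eqref{eq:main2}. Finally,
$c_\Lambda^{\sing}>0$ exactly when $\cI_\Lambda\ne\emptyset$, that is, when
$\det$ vanishes on a rank-two submodule of $\Lambda$. \qed

\begin{remark}[A weaker Diophantine condition]\label{rem:weak}
Theorem~\ref{thm:main} remains true if \eqref{eq:dio} is replaced by
$\dist([Q_\Lambda],[P])\ge\eta\exp(-\hgt(P)^\gamma)$ with $0<\gamma<1/3$.
Choose $1<\kappa<1/(3\gamma)$, and take $L=(\log(1/\delta))^\kappa$ in the
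proof of Proposition~\ref{prop:near}. Then
$\exp(-O(L^{3\gamma}))=\delta^{o(1)}$, so \eqref{eq:approx} is still
impossible for small $\delta$. The term $s^{-1-\tau}$ in \eqref{eq:middle}
becomes $s^{-1}(\log s)^{-\kappa}$, which is still integrable at infinity.
The rest of the proof is unchanged.
\end{remark}

\end{document}
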